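\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{innerinformal}{Informal Statement of Theorem}
\newenvironment{informal}[1]
  {\renewcommand\theinnerinformal{#1}\innerinformal}{\endinnerinformal}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Counting Proof for Delegation to Multiple Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{multi-agent delegation} without money, where each of $n$ agents privately samples $k$ solutions and proposes one of them to a principal.
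Hajiaghayi, Rezaei and Shin (EC'23) showed that, for symmetric agents with independent uniform utilities, a prior-independent mechanism gives the principal her optimal utility in a $(1-e^{-n^2/(2(n-1)^2)})$-approximate Bayes Nash equilibrium.
Their proof uses the FKG inequality and joint densities of order statistics.
We prove the theorem by a single count: an agent can profit from a deviation only if he owns both of the two best solutions.
The argument needs neither uniformity nor independence between the principal's and the agents' utilities.
It lowers the error from more than $0.39$ to $1/n^2$, which is the right order for this mechanism.
We also give short proofs of a multiplicative version, of the probability estimate behind the original proof, and of the same authors' general theorem for complete information.
\end{abstract}

\section{Introduction}\label{sec:intro}
A principal who cannot solve a problem herself may ask several agents for solutions and adopt the best one offered.
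Each agent has his own preferences, so the solution he offers need not be the one she would have picked from his list.

For example, a city may invite several architects to enter one design each for a new library.
Every architect has a few designs in hand and does not know those of his rivals.
He can enter the design that the city would like most, or accept a smaller chance of winning and enter one that he would rather build.
If the second option is never worth much more than the first, the city can ask for its favorite designs at little cost to the architects.

Kleinberg and Kleinberg~\cite{KK} initiated the study of approximation guarantees for delegation, with a single agent.
Hajiaghayi, Rezaei and Shin~\cite{HRS} extended it to $n\ge2$ agents.
Their main result for incomplete information \cite[Theorem~6.7]{HRS} concerns symmetric agents, with all utilities independent and uniform on $[0,1]$.
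It states that some prior-independent mechanism has an $\eps_n$-approximate Bayes Nash equilibrium in which the principal obtains her optimal utility, where
\[
\eps_n=1-\exp\left(-\frac{n^2}{2(n-1)^2}\right)>1-e^{-1/2}>0.39 .
\]
Our purpose is to give a simple proof of this theorem. The results are as follows.
\begin{enumerate}
\item We prove the theorem in one paragraph (Appendix~\ref{pf:main}), with $1/n^2$ in place of $\eps_n$ and under weaker hypotheses. The order $1/n^2$ cannot be improved for this mechanism.
\item We show that the simplification does not depend on the error being additive. With independent utilities, an agent who complies gives up at most a $1/n$ fraction of his best-response utility. A union bound also recovers the probability estimate that occupies most of the original proof.
\item We shorten the proof of the general theorem for complete information \cite[Theorem~5.1]{HRS}, including mixed equilibria.
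\end{enumerate}

Section~\ref{sec:overview} outlines the results and Section~\ref{sec:related} discusses earlier work.
Section~\ref{sec:setup} defines the model.
Sections~\ref{sec:complete} and~\ref{sec:incomplete} treat complete and incomplete information.
The proofs are in Appendix~\ref{sec:proofs}, and none of them uses an outside result.

\section{Overview of results}\label{sec:overview}
Throughout, each agent proposes at most one solution and the principal adopts the acceptable proposal that she values most.
Let $\sigma^x$ be the profile in which every agent proposes the principal's favorite among his own solutions.
If all solutions are acceptable, $\sigma^x$ gives her the best solution overall.
The only question is how much an agent can gain by deviating.

\subsection{Contributions and techniques}
\paragraph{Complete information.}
\begin{informal}{\ref{thm:complete}}
In every equilibrium, whenever an acceptable solution exists, the principal receives at least her acceptance threshold and at least the best value of the second-best agent.
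\end{informal}
We look at the worst outcome that occurs with positive probability.
Every agent except its owner has equilibrium payoff zero, so none of them can hold a solution that beats it.

\paragraph{Incomplete information.}
\begin{informal}{\ref{thm:main}}
For symmetric agents whose utilities lie in $[0,1]$ and whose solutions have atomless values to the principal, $\sigma^x$ is a $1/n^2$-approximate Bayes Nash equilibrium.
\end{informal}
The proof in~\cite{HRS} bounds the probability that $\sigma^x$ is an exact best response for all agents at once, each given his own solutions.
It writes this probability as an integral of a product over order statistics, separates the factors by the FKG inequality, evaluates them by beta integrals, and estimates the resulting product.

We instead compare the two payoffs on each realization of \emph{all} the solutions.
If an agent wins with anything but his best solution, then two of his solutions beat those of every rival.
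By symmetry this has probability at most $1/n^2$, and that is the whole proof.
Table~\ref{tab} compares the guarantees.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Quantity under $\sigma^x$ & \cite{HRS} & This paper & Theorem\\
\midrule
Gain from deviating & $\le\eps_n$ & between $1/(24n^2)$ and $1/n^2$ & \ref{thm:main}, \ref{thm:tight}\\
Fraction of utility forgone & --- & $\le 1/n$ & \ref{thm:relative}\\
Probability that all best-respond & $\ge 1-\eps_n$ & $\ge e^{-n/(2n-3)}\ge1-\eps_n$ & \ref{thm:aligned}\\
\bottomrule
\end{tabular}
\caption{Guarantees for symmetric agents with independent $U[0,1]$ utilities.}\label{tab}
\end{table}

\section{Related work}\label{sec:related}
The theory of delegation without transfers goes back to Holmstr\"om~\cite{Hol}.
Armstrong and Vickers~\cite{AV} studied an agent who proposes one project from a random set.
Kleinberg and Kleinberg~\cite{KK} connected this problem to prophet inequalities and obtained a $2$-approximation.

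The closest work is~\cite{HRS}.
We take from it the model, the mechanism, the profile $\sigma^x$ and the event studied in Theorem~\ref{thm:aligned}.
Our proof of Theorem~\ref{thm:complete} condenses theirs, which already examines the worst proposal in the supports of the agents' strategies.
Our proof of Theorem~\ref{thm:main} takes a different route.
Its one tool, the uniformly random ranking of i.i.d.\ samples, is classical, but we know of no earlier proof of the theorem along these lines.

Bechtel and Dughmi~\cite{BD} showed that prior-dependent threshold mechanisms give the principal a $1-O(\log n/n)$ fraction of the optimum when the agents are symmetric.
They also defined truthful direct mechanisms in which the winner chooses among those of his solutions that beat all rivals.
The same set of solutions appears in our bounds on deviations.
Zhu et al.~\cite[Theorem~1(b)]{Zhu} state a version of the approximate equilibrium theorem for nonnegatively correlated utilities, in a model with rank-dependent rewards, again in terms of $\eps_n$.
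In the winner-take-all model of~\cite{HRS}, Theorem~\ref{thm:main} needs no assumption on the correlation.

\section{Problem setup}\label{sec:setup}
\paragraph{Multi-agent delegation.}
There are $n\ge2$ agents, and agent $i$ draws $k_i$ solutions.
His $j$th solution has \emph{value} $X_{i,j}\ge0$ to the principal and utility $Y_{i,j}\ge0$ to him.
If it is adopted, these are their payoffs and all other agents receive zero.
If nothing is adopted, everyone receives zero.

\paragraph{Mechanism.}
For $\tau\ge0$, the single-proposal mechanism $M_\tau$ lets each agent propose one of his own solutions or abstain.
A solution is \emph{eligible} if its value is at least $\tau$.
The principal adopts the eligible proposal of highest value, if there is one, and breaks ties by a fixed priority order on the agents.
The mechanism $M_0$ makes no use of the distributions, so it is \emph{prior-independent}.

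\paragraph{Information structure.}
Under \emph{complete information}, the agents see all solutions before proposing.
Each realization then defines a finite game, in which they play a possibly mixed Nash equilibrium.
Under \emph{incomplete information}, each agent knows the distributions but sees only his own solutions.
A strategy $\sigma_i$ maps these to a possibly random proposal, and $u_i(\sigma_i,\sigma_{-i})$ denotes his expected payoff over all solutions and random choices.

\subsection{Further preliminaries}
Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the $n$ numbers $\max_jX_{i,j}$ in decreasing order.
The principal's optimal utility is $\Ex{X_{(1)}}$.
The \emph{additive price of anarchy} of a mechanism is her largest expected shortfall from this benchmark over all equilibria.
An agent's \emph{best} solution always means the one of highest value to the principal.

\section{Complete information}\label{sec:complete}
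Here the distributions are arbitrary and, as in~\cite{HRS}, all $Y_{i,j}$ are positive.

\begin{theorem}[{\cite[Theorem~5.1]{HRS}}]\label{thm:complete}
Fix $\tau\ge0$ and a realization with $X_{(1)}\ge\tau$.
In every mixed Nash equilibrium of $M_\tau$, the principal receives at least $\max\{\tau,X_{(2)}\}$ with probability one.
Hence the additive price of anarchy of $M_\tau$ is at most
\[
\Ex{X_{(1)}}-\Ex{X_{(2)}\IND[X_{(2)}\ge\tau]}-\Ex{\tau\IND[X_{(1)}\ge\tau>X_{(2)}]}.
\]
\end{theorem}
The proof is in Appendix~\ref{pf:complete}.

\begin{remark}
The statement in~\cite{HRS} speaks of a deterministic tie-breaking rule, and its proof uses the rule as a priority order.
Some such restriction is needed.
Give each of two agents two solutions with $(X,Y)=(1,1)$ and one with $(X,Y)=(2,1/4)$, and break ties among the former as in matching pennies.
Mixing uniformly over these solutions is an equilibrium of value $1<X_{(2)}$.
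\end{remark}

\section{Incomplete information}\label{sec:incomplete}
In this section the mechanism is $M_0$ and the agents are \emph{symmetric}: each has $k\ge2$ solutions, and the $nk$ values $X_{i,j}$ are i.i.d.
We assume that their distribution is atomless, and ignore ties since they have probability zero.
Write $m=k(n-1)$ for the number of solutions held by an agent's rivals.

The \emph{uniform instance} is the one in which all $X_{i,j}$ and $Y_{i,j}$ are independent and $U[0,1]$.
This is the setting of \cite[Theorem~6.7]{HRS}; the distribution of the $Y_{i,j}$ is specified in the overview of that paper and used in its proof.
We use the same equilibrium notion \cite[Definition~6.6]{HRS}.

\begin{definition}[Approximate BNE]
A profile $\sigma$ is an \emph{$\eps$-approximate Bayes Nash equilibrium} (BNE) if $u_i(\sigma_i,\sigma_{-i})\ge u_i(\sigma_i',\sigma_{-i})-\eps$ for every agent $i$ and every strategy $\sigma_i'$.
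\end{definition}

Recall that under $\sigma^x$ every agent proposes his best solution. The main theorem follows.

\begin{theorem}\label{thm:main}
Let the $Y_{i,j}$ lie in $[0,1]$, with any dependence on the values.
Then $\sigma^x$ gives the principal her optimal utility $\Ex{X_{(1)}}$ and is a $1/n^2$-approximate BNE.
In particular, it is an $\eps_n$-approximate BNE.
\end{theorem}
The proof is in Appendix~\ref{pf:main}.
Applied to the uniform instance, this gives \cite[Theorem~6.7]{HRS} for all $n$ and $k$.
Already on that instance the order of the error is optimal for $M_0$, as we show in Appendix~\ref{pf:tight}.

\begin{theorem}\label{thm:tight}
In the uniform instance, if an $\eps$-approximate BNE of $M_0$ gives the principal her optimal utility, then $\eps\ge1/(24n^2)$.
\end{theorem}

The remaining two results are not needed for Theorem~\ref{thm:main}.
An agent's whole expected payoff is only of order $1/n$, so it is natural to ask also for a relative guarantee.
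Independence provides one, even for unbounded utilities.

\begin{theorem}\label{thm:relative}
Suppose that the utilities $Y_{i,1},\dots,Y_{i,k}$ of agent $i$ are independent of the array of values and have a common finite mean.
Then every strategy $\sigma_i'$ satisfies
\[
u_i(\sigma^x)\ \ge\ \left(1-\frac1n\right)u_i(\sigma_i',\sigma^x_{-i})\ \ge\ (1-\eps_n)\,u_i(\sigma_i',\sigma^x_{-i}).
\]
\end{theorem}
The proof is in Appendix~\ref{pf:relative}.

Finally, let $E_i$ be the event that agent $i$, having seen his own solutions, finds that proposing the best one is an exact best response to $\sigma^x_{-i}$.
Let $E=\bigcap_iE_i$.
The proof in~\cite{HRS} establishes $\Pr{E}\ge1-\eps_n$, and the numerical evidence of tightness given there concerns this probability.
We recover the estimate in Appendix~\ref{pf:aligned}.

\begin{theorem}\label{thm:aligned}
In the uniform instance, $\Pr{E}\ge e^{-n/(2n-3)}\ge1-\eps_n$.
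\end{theorem}

\section{Conclusion}
The approximate equilibrium theorem of~\cite{HRS} follows from the fact that one agent rarely owns both of the two best solutions.
This count removes the FKG inequality and the order-statistic integrals, weakens the hypotheses, and gives the right order of the error for $M_0$.
We have not revisited the other results of that paper, such as those on correlated equilibria and examination costs.
Our count uses that the rivals play $\sigma^x$, so it does not determine the efficiency of exact Bayes Nash equilibria.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:complete}}\label{pf:complete}
\begin{proof}
Write $\perp$ for abstaining or making an ineligible proposal.
Order the eligible solutions by value, breaking ties by priority between agents and arbitrarily within an agent, and put $\perp$ at the bottom.
The outcome of a pure profile is then its highest action.
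Let $w$ be the lowest outcome that has positive probability in the equilibrium, and fix a pure profile $a$ of positive probability with outcome $w$.

Consider an agent $i$ who does not own $w$; nobody owns $\perp$.
His action $a_i$ is $\perp$ or lies strictly below $w$, so by the choice of $w$ it never wins.
Since $a_i$ is in his support, his equilibrium payoff is zero.
Hence he has no eligible solution above $w$, for it would win against $a_{-i}$ and earn a positive expected payoff.

Some solution is eligible, so $w\ne{\perp}$ and the value of $w$ is at least $\tau$.
The $n-1$ agents who do not own $w$ have no solution of higher value, so this value is also at least $X_{(2)}$.
Taking expectations over realizations gives the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}
\begin{proof}
Under $\sigma^x$ the best of all $nk$ solutions is proposed and adopted, so the principal's utility is optimal.
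Now let agent $i$ alone deviate.
On any realization, he can do better than under $\sigma^x$ only by winning with a solution other than his best.
That solution must beat each rival's best solution, and then so does his own best.
So he owns the two highest of the $nk$ values.
The ranking of these values is uniformly random, so this event has probability
\[
\frac{k}{nk}\cdot\frac{k-1}{nk-1}\le\frac1{n^2}.
\]
On this event he gains at most $1$.
His expected gain is therefore at most $1/n^2\le1/4<\eps_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}\label{pf:tight}
\begin{proof}
Given an agent's solutions, one of value $t$ beats all $m$ rival solutions with probability $t^m$.
This is positive for $t>0$, so a profile that is optimal for the principal agrees with $\sigma^x$ almost surely.

Let $T$ and $TV$ be the two highest values of agent $i$, and let $Y$ and $Y'$ be his utilities for those solutions.
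These four variables $T,V,Y,Y'$ are independent, with $T$ and $V$ distributed as maxima of $k$ and $k-1$ uniform variables.
Suppose that he switches to his second solution whenever $V^mY'>Y$.
For $c\in[0,1]$ we have $\Ex{(cY'-Y)_+}=c^2/6$, so his expected gain is
\[
\Ex{T^m(V^mY'-Y)_+}=\frac16\,\Ex{T^m}\,\Ex{V^{2m}}
=\frac1{6n}\cdot\frac{k-1}{2m+k-1}\ge\frac1{24n^2}.
\]
The last step uses $m\le2(k-1)(n-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:relative}}\label{pf:relative}
\begin{proof}
Let $\mu$ be the common mean.
Under $\sigma^x$, agent $i$ wins with probability $1/n$, and the winning solution is determined by the values alone.
Thus $u_i(\sigma^x)=\mu/n$.
Under any deviation he earns at most the total utility of those of his solutions that beat all $m$ rival solutions.
Each one does so with probability $1/(m+1)$, so
\[
u_i(\sigma_i',\sigma^x_{-i})\le\frac{k\mu}{m+1}\le\frac{\mu}{n-1}.
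\]
This proves the first inequality. For the second, note that
\begin{equation}\label{eq:exp}
1-\frac1s=\left(1+\frac1{s-1}\right)^{-1}\ge e^{-1/(s-1)}\qquad(s>1).
\end{equation}
Take $s=n$ and use $2(n-1)\le n^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aligned}}\label{pf:aligned}
\begin{proof}
Given his own solutions, agent $i$ expects $X_{i,j}^mY_{i,j}$ from proposing the $j$th against $\sigma^x_{-i}$.
Condition on the index $b$ and the value of his best solution.
For $j\ne b$, the ratio $V_j=X_{i,j}/X_{i,b}$ is $U[0,1]$ and independent of his utilities.
So $j$ is a strictly better proposal than $b$ with probability
\[
\Pr{V_j^mY_{i,j}>Y_{i,b}}=\Ex{V_j^mY_{i,j}}=\frac1{2(m+1)}.
\]
By the union bound, $E_i$ fails with probability at most $(k-1)/(2m+2)\le1/(2n-2)$.
The events $E_i$ are independent, so \eqref{eq:exp} gives
\[
\Pr{E}\ge\left(1-\frac1{2n-2}\right)^n\ge e^{-n/(2n-3)}.
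\]
This is at least $1-\eps_n$ because $2(n-1)^2\le n(2n-3)$ for $n\ge2$.
\end{proof}

\end{document}
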